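# Algorithmic Attention at Every Attention Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Preuss (2026) characterize the optimal recommendation algorithm of an advertising-funded platform with privately informed creators and viewers, provided that attention is sufficiently cheap. We determine which of their conclusions hold at every attention cost, including costs at which the nonnegativity of advertising binds. We impose no curvature condition on creator utility, no hazard-rate condition on ability, and no sign condition on virtual values. An optimal algorithm exists. Every optimal algorithm has an attention cliff, never shows a viewer own-category content worth less than her attention, and follows the pecking order from the lowest viewer who sees ads upward. With nonnegative virtual values, their full characterization holds in each category with attention to spare, and hence at every cost when categories are identical. It is false in general. Explicit examples refute the threshold rule, the priority of own-category viewers, and all three comparisons with the complete-information cutoffs.

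## 1 Introduction

A social media platform pays creators in views and charges viewers in advertisements. It cannot show anyone a negative number of ads, so a viewer can be made to watch content that does not interest her only as far as the rest of her feed compensates her. When attention is cheap, this limit is far away. When attention is costly, the audience that one category can lend to another depends on its own content, and the design problems of the categories become linked.

Chen, Li and Preuss (2026), henceforth CLP, introduce a model of such a platform with private information on both sides. Their main result is their Proposition 2, which we call the *CLP theorem*. It gives an optimal algorithm with three features.

1. *Attention cliff.* Exposure rises with ability and jumps at a positive entry cutoff.
2. *Pecking order.* A creator's audience is filled from the highest-value viewers of his category downward. Other categories are used only after his own is exhausted.
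3. *Higher cutoffs.* The abilities needed for entry, for cross-category reach and for full reach all exceed their complete-information counterparts.

The theorem assumes a sufficiently small attention cost, positive virtual values, and two conditions on the shape of creator utility. In the range its proof covers, advertising constraints are slack and all viewers of a category receive the same feed. CLP examine a binding advertising constraint only numerically and under complete information.

This paper settles whether the theorem holds without these restrictions. The attention cliff always survives. The pecking order always survives among the viewers above an ad-free bottom segment, with own-category priority applying to those whose virtual value is positive. We also find that private information eliminates the within-category subsidies that CLP identify under complete information: no viewer is shown own-category content worth less to her than its attention cost (Proposition 2).

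With nonnegative virtual values, all three features hold in any category whose viewers carry ads in some fixed proportion to the outside content they watch. They also hold at every attention cost when categories are identical, and below an explicit cost bound when they are not. The cutoffs are compared here with CLP's complete-information schedule, and the comparison extends to the exposure of almost every creator type (Proposition 3 and Corollary 1).

The unrestricted statement is false, even if all of CLP's other hypotheses are kept (Proposition 4). The platform may have to ration viewers at random, or to use outside viewers while excluding interested ones. Private information may also strictly lower all three cutoffs.

The main obstacle is that a viewer's ad load depends on the feeds of all lower types through her information rent. Removing a loss-making creator changes the quality of every abler creator and can make the algorithm infeasible. We replace the viewer-by-viewer constraints by cumulative ones and drop viewer monotonicity. In the relaxed program, a creator's exposure can be lowered without harming the contribution of the others. We then prove that the relaxation is exact (Proposition 1).

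**Contribution to Literature.** The model, the envelope formulas and the complete-information benchmark are CLP's. Threshold matching rules are derived by Gomes and Pavan (2016) and Valenzuela-Stookey (2020). Meisner and Pillath (2024) study the sale of non-rival content with network effects, Ichihashi, Jeon and Kim (2026) study screening with content and ads, and Liu, Ma and Xiao (2026) study two-sided quality screening. These models use monetary prices. Here the viewer's only means of payment is attention, which also rewards creators.

We use virtual values and ironing from Myerson (1981) and the coupling theorem of Strassen (1965). See Kleiner, Moldovanu and Strack (2021) for majorization methods in mechanism design. Improving a menu by moving types to lower contracts is a classical idea in screening, and Hellwig (2010) proves downward distortion for general type distributions. Our addition is to make this idea compatible with the constraints on the other side of the market. The rationing in Proposition 4 resembles that in Dworczak, Kominers and Akbarpour (2021), although our platform has no redistributive motive.

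**Organization.** Section 2 states the model and Section 3 recalls the benchmark. Section 4 contains the positive results and Section 5 the counterexamples. Section 6 concludes. Proofs are in the Appendix.

## 2 Model

### 2.1 Environment

There are $N\ge 2$ observable categories. Category $i$ has a mass $\alpha_i>0$ of creators and a mass $\beta_i>0$ of viewers. Write $\alpha=\sum_i\alpha_i$ and $\beta=\sum_i\beta_i$.

**Content Production.** A category-$i$ creator privately knows his ability $\theta\in\Theta=[0,\bar\theta]$, which has distribution $F_i$. Effort $e\ge0$ produces observable quality $q=\theta e$. With exposure $X$, his payoff is $u(X)-e$.

**Content Consumption.** A category-$j$ viewer privately knows her value $v\in V=[\underline v,\bar v]$, where $0<\underline v<\bar v$. It has distribution $G_j$. Each unit of content or advertising costs her $c>0$. Own-category content of quality $q$ gives her $vq$, and everything else gives her nothing.

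Throughout we assume the following.

- The function $u$ is continuous and strictly increasing, with $u(0)=0$.
- Each $F_i$ is atomless and strictly increasing on $\Theta$.
- Each $G_j$ has a continuous density $g_j$ on $V$. On $(\underline v,\bar v)$ the density is positive and the virtual value $\Psi_j(v)=v-(1-G_j(v))/g_j(v)$ is strictly increasing.

For $y\in[0,\beta_i]$, let

$$\tau_i(y)=G_i^{-1}(1-y/\beta_i),\qquad J_i(y)=y\,\tau_i(y). \tag{1}$$

Thus $\tau_i(y)$ is the lowest value among the top $y$ viewers of category $i$, and $J_i'(y)=\Psi_i(\tau_i(y))$.

### 2.2 Algorithm Design Problem

An *algorithm* specifies qualities $q_i(\theta)=\theta e_i(\theta)\ge 0$, ad loads $a_j(v)\ge0$, and probabilities $x_{ij}(\theta,v)\in[0,1]$ that creator $(\theta,i)$ is shown to viewer $(v,j)$. Type $\theta=0$ exerts no effort. Measurability refers to completed measures.

A creator's own-category, cross-category and total exposures are

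$$Y_i(\theta)=\beta_i\!\int x_{ii}\,dG_i,\qquad R_i(\theta)=\sum_{j\ne i}\beta_j\!\int x_{ij}\,dG_j,\qquad X_i=Y_i+R_i.$$

A viewer's total quality, own-category load and cross-category load are

$$Q_j(v)=\alpha_j\!\int x_{jj}q_j\,dF_j,\qquad H_j(v)=\alpha_j\!\int x_{jj}\,dF_j,\qquad L_j(v)=\sum_{i\ne j}\alpha_i\!\int x_{ij}\,dF_i.$$

A creator $\theta>0$ who reports $\theta'$ obtains $u(X_i(\theta'))-q_i(\theta')/\theta$. A viewer $v$ who reports $v'$ obtains $vQ_j(v')-c(H_j+L_j+a_j)(v')$. Truthful reporting must be optimal (IC) and give a nonnegative payoff (IR). The platform maximizes advertising revenue, which is proportional to

$$\Pi=c\sum_j\beta_j\int a_j\,dG_j.$$

### 2.3 Model Discussion

This is CLP's model under weaker assumptions. Besides small $c$, the CLP theorem assumes:

- $u'>0$, and continuous densities with increasing hazard rates, strictly so for ability;
- $\Psi_j(\underline v)>0$;
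- $u(y)/y$ is decreasing and $u(y)\tau_i(y)$ is strictly increasing on $(0,\beta_i/2]$.

We call these *CLP's other hypotheses*. CLP write $\tau_i(y)$ as the mean virtual value of the top $y$ viewers. We read "decreasing" in the weak sense, as their proof does.

## 3 Complete Information

With observable types, only IR and $a_j\ge0$ are imposed. If $a_j\ge0$ is also dropped, the platform requires effort $u(X)$, extracts all viewer surplus, and fills each audience in order of value. It then chooses

$$X_i^C(\theta)\in\arg\max_{\xi\in[0,\beta]}\ \{\theta u(\xi)B_i(\xi)-c\xi\},\qquad B_i(\xi)=\int_0^{\min\{\xi,\beta_i\}}\tau_i(s)\,ds. \tag{2}$$

We call the greatest maximizer the *benchmark*. It is the schedule in CLP's Proposition 1, and it is optimal under complete information whenever it can be delivered with nonnegative ads.

Let $\theta_i^l,\theta_i^m,\theta_i^h$ be the infima of the abilities at which $X_i^C>0$, $X_i^C>\beta_i$ and $X_i^C=\beta$, respectively, with $\inf\emptyset=\bar\theta$. Define $\theta_i^L,\theta_i^M,\theta_i^H$ in the same way from the exposure $X_i$ under private information.

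## 4 Incomplete Information

### 4.1 Simplifying the Design Problem

We start from the envelope characterization in CLP (Lemma 3 and the proof of their Proposition 2). Creator IC and IR hold if and only if $X_i$ is nondecreasing and

$$q_i(\theta)=\theta u(X_i(\theta))-\int_0^\theta u(X_i(t))\,dt. \tag{3}$$

Viewer IC and IR hold if and only if $Q_j$ is nondecreasing and $a_j=S_j-L_j-k_j$ for a constant $k_j\ge0$, where

$$cS_j(v)=vQ_j(v)-\int_{\underline v}^vQ_j(t)\,dt-cH_j(v). \tag{4}$$

We call $S_j$ the viewer's *spare attention*. At an optimum, $k_j=0$.

A *plan* is a family $x=(x_{ij})$ for which each $X_i$ agrees almost everywhere with a nondecreasing function. We always use that version of $X_i$, define $q_i$ by (3), and put $a_j=S_j-L_j$. A plan need not have monotone $Q_j$ or nonnegative $a_j$. The relaxed program is

$$\max_{\text{plans}}\ \Pi\quad\text{subject to}\quad\int_{\underline v}^w(S_j-L_j)\,dG_j\ge0\quad\text{for all }w\in V\text{ and all }j. \tag{P}$$

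Fix a category and omit its index. For a quality $q$ and an own-category audience $h:V\to[0,1]$, define

$$\psi_w(v)=v-\frac{G(w)-G(v)}{g(v)},\qquad \Gamma_w(q,h)=\int_{\underline v}^w h(v)\,[q\psi_w(v)-c]\,dG(v).$$

Here $\psi_w$ is the virtual value of $G$ truncated at $w$, and $\psi_{\bar v}=\Psi$. Integration by parts gives

$$c\int_{\underline v}^wS_i\,dG_i=\alpha_i\int\Gamma_w\big(q_i(\theta),x_{ii}(\theta,\cdot)\big)\,dF_i(\theta), \tag{5}$$

$$\Gamma_w(q,\mathbf 1_{[p,\bar v]})=(pq-c)\,\big(G(w)-G(p)\big)^+. \tag{6}$$

In particular,

$$\Pi=\sum_i\alpha_i\int\pi_i\,dF_i,\qquad \pi_i(\theta)=\beta_i\Gamma_{\bar v}\big(q_i(\theta),x_{ii}(\theta,\cdot)\big)-cR_i(\theta). \tag{7}$$

Because $\Psi_i$ is strictly increasing,

$$\pi_i\le J_i(Y_i)q_i-cX_i. \tag{8}$$

When $q_i>0$, equality holds exactly when the own-category audience is almost everywhere the indicator of an upper interval.

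Finally, define the quality that a plan associates with exposure $\xi\in[0,\beta]$:

$$\hat q_i(\xi)=\max_{t\in\Theta}\Big\{t\,u(\xi)-\int_0^tu(X_i(s))\,ds\Big\}.$$

This function is continuous and nondecreasing, and $\hat q_i(X_i(\theta))=q_i(\theta)$.

**Lemma 1 (Downgrading).** *Fix a plan $x$, a category $i$ and $\varepsilon\in(0,1]$. Let $(\tilde x_{ij})_j$ be recommendations with exposure $\tilde X\le X_i$, not necessarily monotone, and put $\tilde q=\hat q_i(\tilde X)$. There is a plan $x'$, differing from $x$ only in the recommendations of category-$i$ content, such that for all $j\ne i$, $v$ and $w$,*

$$\int x'_{ij}(\theta,v)\,dF_i=\int\big[(1-\varepsilon)x_{ij}(\theta,v)+\varepsilon\tilde x_{ij}(\theta,v)\big]dF_i,$$

$$\int\Gamma_w(q_i',x_{ii}')\,dF_i\ \ge\ \int\big[(1-\varepsilon)\Gamma_w(q_i,x_{ii})+\varepsilon\Gamma_w(\tilde q,\tilde x_{ii})\big]dF_i.$$

The platform can therefore evaluate a reduction in exposure as if it could reassign a random fraction of creators and leave everyone else's quality unchanged. The plan $x'$ itself uses no lotteries over quality.

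**Proposition 1 (Exact Relaxation).** *Let $c>0$. An optimal algorithm exists, its profit equals the value of (P), and every optimal algorithm solves (P).*

*Conversely, every solution of (P) becomes an optimal algorithm after redistributing cross-category recommendations within each viewer category and changing null sets. In this algorithm, almost everywhere, $S_j$ is nondecreasing and*

$$L_j=\min\{S_j,\ell_j\},\qquad a_j=(S_j-\ell_j)^+$$

*for constants $\ell_j\ge0$.*

### 4.2 Optimal Design at Every Attention Cost

Given an algorithm, let

$$w_i=\sup\Big\{w\in V:\int_{\underline v}^wa_i\,dG_i=0\Big\}$$

be the top of the ad-free bottom segment of category $i$.

**Proposition 2 (Algorithm: Every Attention Cost).** *For every $c>0$, every optimal algorithm has the following properties in each category $i$.*

*(i) Attention cliff. Exposure is nondecreasing and quality is given by (3). The entry cutoff $\theta_i^L$ is positive, and*

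$$u(X_i(\theta))\ge\frac{c}{\bar v\,\theta_i^L}\qquad\text{for all }\theta>\theta_i^L.$$

*(ii) No within-category subsidy. For almost every $(\theta,v)$, if $x_{ii}(\theta,v)>0$ then $vq_i(\theta)\ge c$.*

*(iii) Pecking order above $w_i$. For almost every $\theta$, the restriction of $x_{ii}(\theta,\cdot)$ to $(w_i,\bar v]$ is almost everywhere the indicator of an upper interval. If $R_i(\theta)>0$, this interval contains every $v>w_i$ with $\Psi_i(v)>0$.*

Part (i) gives CLP's four ability groups, some of which may be empty. For part (ii), the intuition is that the platform can charge viewers for a piece of content only what it is worth to the marginal viewer. A subsidized marginal viewer therefore makes the creator unprofitable on his whole audience, and removing him also lowers the rents of abler creators.

### 4.3 Categories with Attention to Spare

**Definition (Unconstrained Category).** Category $i$ is *unconstrained* in an optimal algorithm if at least one of the following holds:

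- (a) $a_i\ge\eta L_i$ almost everywhere, for some $\eta>0$;
- (b) dropping all the constraints of (P) does not raise its value.

Condition (a) holds if the category's ad load is bounded away from zero, and also if its viewers see no outside content. It allows advertising constraints to bind in other categories.

**Proposition 3 (Algorithm: Unconstrained Categories).** *Let $c>0$, and let category $i$ be unconstrained in an optimal algorithm. There is $\rho<1$ such that the following hold for almost every $\theta$.*

*(i) We have $x_{ii}(\theta,v)=\mathbf 1\{v\ge\tau_i(Y_i(\theta))\}$ for almost every $v$. If $R_i(\theta)>0$, this audience includes all own-category viewers with positive virtual value. In particular, if $\Psi_i\ge0$, then $R_i=(X_i-\beta_i)^+$.*

*(ii) The creator pays for all the attention he receives: $J_i(Y_i(\theta))\,q_i(\theta)\ge cX_i(\theta)$.*

*(iii) We have $X_i(\theta)\le X_i^C(\theta')$ for every $\theta'\in(\rho\theta,\bar\theta]$.*

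*Consequently, each of the inequalities $\theta_i^L>\theta_i^l$, $\theta_i^M>\theta_i^m$ and $\theta_i^H>\theta_i^h$ holds unless both of its sides equal $\bar\theta$.*

**Corollary 1 (Primitive Conditions).** *Suppose $\Psi_j\ge0$ for all $j$. Then every category is unconstrained in every optimal algorithm in each of the following cases.*

*(i) The primitives $(\alpha_j,\beta_j,F_j,G_j)$ do not depend on $j$, and $c>0$ is arbitrary.*

*(ii) The categories are arbitrary and, with $r_j=\max_t t(1-F_j(t))$,*

$$c\le\min_j\frac{\underline v\,r_j\,[u(\beta)-u(\beta_j)]}{\alpha/\alpha_j+\beta/\beta_j}.$$

Case (ii) gives the CLP theorem for every optimal algorithm, without its conditions on $u$ and $F_i$.

Case (i) includes economies in which viewers are screened. For example, take $u(\xi)=\log(1+\xi)$, $\beta_i=100$, $\bar\theta=1$, values uniform on $[1,1.9]$, and $c=5$. Profit is positive because $\tau_i(50)u(50)>5$. But $u(100)<5$, so by Proposition 3(ii) no creator reaches his whole category.

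At large costs, the benchmark (2) may itself require negative ads. The next result compares exposure with the constrained complete-information optimum.

**Corollary 2 (Constrained Complete Information).** *Let $X_i^*$ be the exposure in any complete-information optimum with nonnegative ads. Fix any optimal algorithm under private information. Then $X_i^*\ge X_i$ almost everywhere on $\{R_i=0\}$. If category $i$ is unconstrained and $u(\xi)/\xi$ is nonincreasing, then $X_i^*\ge Y_i$ almost everywhere.*

## 5 Binding Advertising Constraints

The qualifications in Propositions 2(iii) and 3 cannot be removed.

**Proposition 4 (Failure of the Unrestricted Statement).** *For each of the following, there is a two-category economy with concave $u$ that satisfies CLP's other hypotheses and in which every optimal algorithm has the stated property.*

*(A) A positive mass of creators have $R_2>0$ and $Y_2<\beta_2$.*

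*(B) All three cutoff comparisons are strictly reversed:*

$$\theta_2^L=\theta_2^M=\theta_2^H=0.57<0.6=\theta_2^l=\theta_2^m=\theta_2^h.$$

*In this economy the benchmark is feasible, so it is the complete-information optimum.*

*(C) For a positive mass of category-2 creators, the own-category audience is not an upper interval.*

In each example, a large category wants the attention of a small one. In (A), excluding the small category's lowest viewers lets the platform collect more attention from the rest. In (B), information rents make that attention scarce, and the platform responds by admitting creators whom it would reject under complete information. In (C), a partial feed is a cheaper way than a threshold rule to keep low-value viewers available to the large category's creators.

## 6 Conclusion

The attention cliff and the absence of within-category subsidies hold at every attention cost. With nonnegative virtual values, the rest of the CLP theorem can fail only in a category where some viewers watch outside content while carrying no ads, or arbitrarily few relative to that content. In such categories each remaining conclusion can indeed fail. Like the CLP theorem, these results describe the structure of the optimum. They do not give a closed form for the exposure schedule or for the matching inside the ad-free segment.

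## Appendix: Proofs

We omit category indices when they are clear, and we use three preliminary facts.

First, $\psi_w\le v$, and $\psi_w$ is strictly increasing on $(\underline v,w)$. Indeed, $\psi_w=(1-\kappa)v+\kappa\Psi$, where $\kappa(v)=(G(w)-G(v))/(1-G(v))\in[0,1]$ is nonincreasing. Both $v$ and $\Psi$ strictly increase, and the weight shifts toward the larger of the two. Also, $\psi_wg$ is uniformly bounded.

Second, for $\xi\le X(\theta)$, the maximum defining $\hat q(\xi)$ is attained at some $t\le\theta$, and $t=\theta$ is feasible. Hence

$$0\le\hat q(\xi)\le\theta u(\xi),\qquad 0\le q(\theta)-\hat q(\xi)\le\theta\,[u(X(\theta))-u(\xi)]. \tag{9}$$

Third, (3) and Fubini's theorem give

$$\int q\,dF=\int t\,(1-F(t))\,du(X(t)). \tag{10}$$

If $F$ has a density $f$ that is positive on $(0,\bar\theta)$, this equals $\int\Phi\,u(X)\,dF$, where $\Phi=\theta-(1-F)/f$.

### Proof of Lemma 1

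Draw $\theta$ from $F_i$. Independently, let $(h_j)_j$ equal $(\tilde x_{ij}(\theta,\cdot))_j$ with probability $\varepsilon$ and $(x_{ij}(\theta,\cdot))_j$ otherwise. Let $Z$ be its exposure. The right side of the asserted inequality is $\mathbb E\,\Gamma_w(\hat q(Z),h_i)$.

Let $X'(\theta)$ be the lower $F_i(\theta)$-quantile of $Z$. It is nondecreasing and has the law of $Z$. Moreover $X'\le X$, because $\Pr(Z\le X(t))\ge F_i(t)$ for every $t$.

Using a regular conditional distribution, give type $\theta$ the recommendations $\mathbb E[h_j(\cdot)\mid Z=X'(\theta)]$. Their exposure is $X'(\theta)$ almost everywhere, so we obtain a plan, and it satisfies the asserted equality. Since $\Gamma_w$ is linear in the audience, the asserted inequality would be an equality if type $\theta$ had quality $q^0=\hat q(X'(\theta))$. His actual quality is

$$q'=\max_t\Big\{t\,u(X'(\theta))-\int_0^tu(X'(s))\,ds\Big\}\ge q^0.$$

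Suppose $q'>q^0$. Let $k$ be his own-category audience, and let $k^\uparrow=\mathbf 1_{[p,\bar v]}$ have the same mass. Replace $k$ by

$$k'=\frac{q^0}{q'}\,k+\Big(1-\frac{q^0}{q'}\Big)k^\uparrow.$$

Exposure is unchanged, and for every $w$,

$$\Gamma_w(q',k')-\Gamma_w(q^0,k)=(q'-q^0)\,p\,\big(G(w)-G(p)\big)^++c\int_{\underline v}^w(k-k')\,dG\ge0.$$

The last integral is nonnegative because $k^\uparrow$ puts the least possible mass below $w$. ∎

### Two Properties of Solutions of (P)

**Lemma 2 (No Subsidy).** *In every solution of (P), $vq_i(\theta)\ge c$ almost everywhere on $\{x_{ii}>0\}$. For almost every $\theta$ with $X_i(\theta)>0$, we have $Y_i(\theta)>0$ and hence $\bar vq_i(\theta)\ge c$.*

*Proof.* Consider a creator with quality $q$ whose own-category audience $h$ has positive mass on $\{vq<c\}$. Let

$$b=\sup\{v\in V:vq<c\},\qquad m_-=\int_{\underline v}^bh\,dG>0,\qquad m_+=\int_b^{\bar v}(1-h)\,dG.$$

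Write $\gamma_w(v)=(q\psi_w(v)-c)\mathbf 1\{v<w\}$, so that $\Gamma_w(q,h)=\int h\gamma_w\,dG$. For interior values $v_1<b<v_2$,

$$\gamma_w(v_1)\le0\qquad\text{and}\qquad\gamma_w(v_1)\le\gamma_w(v_2).$$

The first inequality holds for every $v_1<b$ because $\psi_w\le v$. The second follows from the first if $v_2\ge w$, and from monotonicity of $\psi_w$ otherwise. Both are strict for $w=\bar v$.

Form $h'$ by moving mass $\min\{m_-,m_+\}$ from below $b$, in proportion to $h$, to above $b$, in proportion to $1-h$. This weakly raises every $\Gamma_w$.

If $m_-\le m_+$, the move strictly raises $\Gamma_{\bar v}$. We then assign the creator $h'$ and keep his cross-category audience.

If $m_->m_+$, then $h'$ equals one above $b$ and has positive mass below $b$. By (6), $\Gamma_w(q,\mathbf 1_{[b,\bar v]})=0$, since either $bq=c$ or $b=\bar v$. Hence $\Gamma_w(q,h)\le\Gamma_w(q,h')\le0$, and the last inequality is strict at $w=\bar v$. We then assign the creator no audience at all.

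We also assign no audience to creators with $Y=0<R$. Each of these changes weakly raises every $\Gamma_w$, weakly lowers exposure and all cross-category recommendations, and strictly raises $\pi$. If they affect a positive mass of creators, Lemma 1 with $\varepsilon=1$ gives a feasible plan with higher profit, by (5) and (7). ∎

**Lemma 3 (Sorting).** *Take a solution of (P) whose category-$i$ constraint is strict on an open interval $I$. For almost every $\theta$, $x_{ii}(\theta,\cdot)$ agrees almost everywhere on $I$ with the indicator of an upper interval.*

*If the constraint is strict on $(w_0,\bar v]$, then $x_{ii}(\theta,v)=1$ for almost every $(\theta,v)$ with $R_i(\theta)>0$, $v>w_0$ and $\Psi_i(v)>0$.*

*Proof.* Fix a compact interval $K\subset I$. The constraint is continuous in $w$, so its slack is bounded away from zero on $K$. Replace each audience $h$ on $K$ by $(1-\varepsilon)h+\varepsilon h^K$, where $h^K$ is the indicator of the upper subinterval of $K$ with the same mass. Exposures and qualities are unchanged.

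The value $\Gamma_w$ is unchanged for $w$ below $K$. It weakly rises for $w$ above $K$, because $\psi_w$ is increasing. For $w\in K$ it changes by $O(\varepsilon)$, uniformly. The plan therefore remains feasible for small $\varepsilon$.

Active creators have $q>0$ by Lemma 2, so profit strictly rises unless $h=h^K$ on $K$ for almost every creator. Exhausting $I$ by countably many intervals $K$ proves the first claim.

For the second claim, fix $k\in(w_0,\bar v)$ with $\Psi(k)>0$, and put $D(\theta)=\beta_i\int_k^{\bar v}(1-x_{ii})\,dG$. Move exposure $\varepsilon\min\{D,R\}$ proportionally from other categories to the unused own-category viewers above $k$.

The other categories' constraints relax. Category $i$'s constraint is unchanged below $k$ and changes by $O(\varepsilon)$ on $[k,\bar v]$, where it is uniformly slack. Each $\pi$ rises by at least $\varepsilon q\Psi(k)\min\{D,R\}$. Hence $\min\{D,R\}=0$ almost everywhere. Now let $k$ range over the rationals. ∎

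### Proof of Proposition 1

*Step 1: (P) has a solution.* The zero plan is feasible. Take a maximizing sequence $x^n$. Along a subsequence, each $x_{ij}^n$ converges weak-\* in $L^\infty(F_i\otimes G_j)$, and each $X_i^n$ converges pointwise by Helly's theorem. The latter limit is nondecreasing and is almost everywhere the exposure of the former. By (3), qualities converge pointwise and boundedly. By (5) and (7), the constraints and the objective pass to the limit.

Every feasible algorithm gives a feasible plan with at least the same profit. It therefore suffices to turn an arbitrary solution of (P) into a feasible algorithm with equal profit.

Fix a viewer category. For $p\in[0,1]$, let $\mathcal S(p)$, $\mathcal L(p)$ and $\mathcal Q(p)$ be the $G$-integrals of $S$, $L$ and $Q$ over $[\underline v,G^{-1}(p)]$. The constraint is $\mathcal S\ge\mathcal L$. We identify intervals of values with intervals of quantiles.

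*Step 2: $\mathcal L$ can be made convex.* On each maximal interval where $\mathcal L$ exceeds its greatest convex minorant, replace every cross-category recommendation by its $G$-average over that interval. This preserves exposures and profit, and it replaces $\mathcal L$ by the minorant. We thus still have a solution.

*Step 3: $\mathcal S$ is convex.* Otherwise, take a maximal open interval $I$ on which $\mathcal S$ exceeds its greatest convex minorant. On $I$ this minorant is the chord of $\mathcal S$. It is at least $\mathcal L$, because $\mathcal L$ is convex. The constraint is therefore strict on $I$.

By Lemma 3, almost every audience $h$ equals some $\mathbf 1\{v\ge t\}$ on $I$. The creator's contribution to $cS(v)$ is

$$(vq-c)h(v)-q\int_{\underline v}^vh(s)\,ds.$$

On $I$ this is constant, apart from a jump of $tq-c$ if $t\in I$. That jump is nonnegative by Lemma 2. So $\mathcal S$ is convex on $I$ and cannot lie above its chord, a contradiction.

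*Step 4: $\mathcal Q$ is convex.* Otherwise, $\mathcal Q$ lies strictly above its chord on some interval $I=(w_1,w_2)$. Replace every own-category audience on $I$ by its $G$-average. This preserves exposures and qualities, and it replaces $Q$ on $I$ by its mean $\bar Q$.

Nothing changes for $w\le w_1$. For $w\ge w_2$, formula (5) and integration by parts show that $c\mathcal S$ rises by

$$\int_I(\bar Q-Q)\,\psi_w\,dG=\int_I(\mathcal Q-\text{chord})\,d\psi_w>0.$$

On $I$, the new $Q$ and $H$ are constant, so the new $S$ is constant by (4). The new $\mathcal S$ is thus affine on $I$. It dominates the convex function $\mathcal L$ at both endpoints and hence throughout. The new plan is feasible and strictly more profitable, a contradiction.

*Step 5: redistributing outside content.* By Step 3 and $\mathcal S\ge0$, the function $S$ is nondecreasing and nonnegative up to a null set. Choose $\ell\ge0$ such that $L'=\min\{S,\ell\}$ has the same mean as $L$.

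Up to the point where $S$ reaches $\ell$, the cumulative integral of $L'$ equals $\mathcal S\ge\mathcal L$. Beyond that point it is affine and ends at $\mathcal L(1)$, so it again dominates the convex $\mathcal L$. Both $L'$ and $L$ are nondecreasing, so $L'$ is smaller than $L$ in the convex order.

Strassen's (1965) theorem states that if an integrable law $\mu'$ is smaller than $\mu$ in the convex order, there are random variables $A'\sim\mu'$ and $A\sim\mu$ with $\mathbb E[A\mid A']=A'$. Apply it to the laws of $L'$ and $L$. Given $(A',A)$, independently draw $v'$ from $G$ conditioned on $L'=A'$, and $v$ from $G$ conditioned on $L=A$. Both have law $G$, and $\mathbb E[L(v)\mid v']=L'(v')$.

Give viewer $v'$ the cross-category recommendations $\mathbb E[x_{ij}(\cdot,v)\mid v']$. Exposures and profit are unchanged, and her ad load is $(S-\ell)^+\ge0$. Repeat Steps 2–5 for each viewer category.

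*Step 6: null sets.* On a full-measure, hence dense, set of values, $Q$ is now nondecreasing and ads are nonnegative. IC and IR hold among these values by (4).

For any other $v$, choose $v_n\to v$ in this set such that the feeds $x_{ij}(\cdot,v_n)$ converge weak-\* and the ad loads converge. Assign the limits to $v$. All IC and IR inequalities pass to the limit.

On the null set of abilities where exposure differs from its nondecreasing version, put $x_{ij}(\theta,\cdot)\equiv X_i(\theta)/\beta$ for all $j$. Neither change affects the other side of the market. The result is a feasible algorithm. ∎

### Proof of Proposition 2

An optimal algorithm solves (P), so Lemma 2 gives (ii).

Monotonicity and (3) follow from creator IC and IR. Fix $\theta>\theta^L$. For almost every $t\in(\theta^L,\theta)$, Lemma 2 gives

$$c\le\bar vq(t)\le\bar v\,t\,u(X(\theta)).$$

Letting $t\downarrow\theta^L$ proves (i).

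Since $a_i\ge0$, the constraint of (P) is strict on $(w_i,\bar v]$. Lemma 3 then gives (iii). ∎

### Proof of Proposition 3

Define

$$M(\theta)=\max\big\{J(y)\hat q(y+r)-c(y+r):\ 0\le y\le\beta_i,\ 0\le r\le R(\theta),\ y+r\le X(\theta)\big\}.$$

Then $M\ge0$, and $M\ge J(Y)q-cX\ge\pi$ by (8).

Choose a measurable maximizer $(y,r)$. Let $\tilde x$ give the creator the top $y$ own-category viewers and scale his cross-category audience down to mass $r$. Since $M\ge0$, either $y=0$ or $\tau(y)\hat q(y+r)\ge c$. By (6), $\Gamma_w(\tilde q,\tilde x_{ii})\ge0$ for all $w$.

Apply Lemma 1. Profit rises by at least $\varepsilon\alpha_i\int(M-\pi)\,dF$.

- Under condition (a), take $\varepsilon=\eta/(1+\eta)$. Then $(1-\varepsilon)S_i\ge L_i$, so category $i$'s constraints still hold. The other categories' constraints relax.
- Under condition (b), the algorithm is optimal among all plans, so feasibility need not be checked.

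In both cases, optimality forces

$$\pi=J(Y)q-cX=M\ge0\quad\text{almost everywhere}. \tag{11}$$

*Parts (i) and (ii).* Equation (11) gives (ii). It also shows that active creators have $q>0$ and attain equality in (8), so their audiences are upper intervals. Suppose $R>0$, $Y<\beta_i$ and $J'(Y)=\Psi(\tau(Y))>0$. Then $(y,r)=(Y+\delta,R-\delta)$ contradicts (11) for small $\delta>0$. This proves (i).

*Part (iii).* By the cliff, positive exposure is bounded away from zero. By (ii), $\bar v\,Y\,\bar\theta u(\beta)\ge cX$. So there is $Y_0\in(0,\beta_i]$ with $Y\ge Y_0$ for almost every active creator.

Let $\bar g=\max g$. On $(0,\beta_i)$ we have $B'\le\bar v$ and

$$(B-J)'(s)=\frac{s}{\beta_i\,g(\tau(s))}\ge\frac{s}{\beta_i\bar g}.$$

Integrating, for $0\le y\le Y$ and $Y\ge Y_0$,

$$J(Y)-J(y)\le\rho\,[B(Y)-B(y)],\qquad \rho=1-\frac{Y_0}{2\beta_i\bar g\bar v}\in(0,1). \tag{12}$$

Fix an active $\theta$ satisfying (11) and $Y\ge Y_0$, and let $\xi<X=X(\theta)$. The pair $y=\min\{\xi,Y\}$, $r=\xi-y$ is feasible in the definition of $M(\theta)$. It also satisfies $B(Y)-B(y)\le B(X)-B(\xi)$. By (11), (12) and (9),

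$$\begin{aligned}
c(X-\xi)&\le[J(Y)-J(y)]\,\hat q(\xi)+J(Y)\,[q-\hat q(\xi)]\\
&\le\rho\theta\big\{[B(X)-B(\xi)]\,u(\xi)+B(X)\,[u(X)-u(\xi)]\big\}\\
&=\rho\theta\,[B(X)u(X)-B(\xi)u(\xi)].
\end{aligned}$$

Thus, at any ability $\theta'>\rho\theta$, the exposure $X$ strictly beats every smaller exposure in (2). This proves (iii).

If $\theta^L<\bar\theta$, letting $\theta\downarrow\theta^L$ gives $\theta^l\le\rho\theta^L<\theta^L$. If $\theta^L=\bar\theta$, the claim is immediate. The other two cutoffs are treated in the same way. ∎

### Proof of Corollary 1

Drop the constraints of (P). By (7), the problem separates across creator categories. It has a solution by the compactness argument in Step 1 above. In case (i), choose the same solution in every category. The proof of Proposition 3(i) and (ii) applies, because under condition (b) it uses only optimality among all plans.

Spread cross-category exposure uniformly, so that $x_{ij}=R_i/(\beta-\beta_i)$ for $j\ne i$. It suffices to show that $S_j\ge L_j$.

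Every active creator has an upper-interval audience with $\tau_j(Y_j)q_j\ge c$. Hence, for almost every $v$,

$$cS_j(v)=\alpha_j\int_{\{\tau_j(Y_j)\le v\}}\big(\tau_j(Y_j)q_j-c\big)\,dF_j\ \ge\ \alpha_j\int_{\{X_j\ge\beta_j\}}(\underline vq_j-c)\,dF_j. \tag{13}$$

In case (i), Proposition 3(ii) gives $\underline vq_j-c\ge cR_j/\beta_j$ on $\{X_j\ge\beta_j\}$. Therefore $S_j\ge(\alpha_j/\beta_j)\int R_j\,dF_j$, which equals $L_j$ by symmetry.

In case (ii), consider giving exposure $\beta$ to all types above a maximizer of $t(1-F_j(t))$, and zero to the rest. Comparison with this plan shows that

$$\int\pi_j\,dF_j\ge\beta_j\underline v\,r_ju(\beta)-c\beta.$$

Applying (10) to the schedule $\min\{X_j,\beta_j\}$ gives $\int_{\{X_j<\beta_j\}}q_j\,dF_j\le r_ju(\beta_j)$. Since $J_j\le\beta_j\underline v$, these types contribute at most $\beta_j\underline v\,r_ju(\beta_j)$ to $\int\pi_j\,dF_j$. The remaining types have $\pi_j\le\beta_j(\underline vq_j-c)$. So (13) and the bound on $c$ give

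$$cS_j\ge\alpha_j\big\{\underline v\,r_j[u(\beta)-u(\beta_j)]-c\beta/\beta_j\big\}\ge c\alpha\ge cL_j.\qquad∎$$

### Proof of Corollary 2

Consider an active creator. In the first case, Proposition 2(ii) gives $\tau(Y)q\ge c$, and $q\le\theta u(Y)$. In the second, Proposition 3(ii) gives $c\le\tau(Y)\,\theta\,Yu(X)/X$, and $Yu(X)/X\le u(Y)$. In both cases $\tau(Y)\,\theta u(Y)\ge c$.

Suppose $X^*<Y$ for a positive mass of such creators. In the complete-information algorithm, add own-category viewers from $[\tau(Y),\bar v]$ until exposure is $Y$, and require effort $u(Y)$. Existing viewers weakly gain, and almost all added viewers strictly gain. Ads can then be increased, a contradiction. ∎

### Proof of Proposition 4

All three economies have $\bar\theta=\underline v=\alpha_2=\beta_2=1$. Values are uniform with $\bar v<2$, so $\Psi_j(\underline v)=2-\bar v>0$ and $J_j\le\beta_j$. Expectations are over abilities.

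In (A) and (B), $u(\xi)=\xi$. Then $u(y)\tau_i(y)=J_i(y)$ is strictly increasing, and CLP's other hypotheses hold. Let $T_j=c\beta_j\int a_j\,dG_j\ge0$. For any $\lambda\ge1$, formulas (5), (8) and (10) give

$$\Pi\le T_1+\lambda T_2\le\alpha_1\mathbb E\big[\beta_1(\beta_1\Phi_1-c)^++(\beta_1\Phi_1-\lambda c)^+\big]+\mathbb E\big[\lambda(J_2(Y_2)q_2-cY_2)-cR_2\big]. \tag{14}$$

To obtain the first expectation, bound $\mathbb E[J_1(Y_1)q_1-cY_1-\lambda cR_1]$ by $\mathbb E[(\beta_1\Phi_1-c)Y_1+(\beta_1\Phi_1-\lambda c)R_1]$ and maximize pointwise.

**Part (A).** Let abilities be uniform, and let $\bar v=1.9$, $\alpha_1=1$, $\beta_1=5$ and $c=2$. Take $\lambda=5/2$. The first term on the right of (14) is $5\,\mathbb E(10\theta-7)^+=9/4$.

Suppose almost every category-2 creator has $R_2=0$ or $Y_2=1$. Recall that $q_2\le X_2$. If $R_2=0$, the integrand of the last term is at most $\frac52(Y_2-2Y_2)\le0$. If $Y_2=1$, it is at most $(R_2-5)/2\le0$. Hence $\Pi\le9/4$.

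Now let $y=0.95$, so that $\tau_2(y)=1.045$. Admit the category-2 creators with $\theta\ge1-\varepsilon$. Show them to all of category 1 and to the top $y$ viewers of category 2. Each of the latter viewers has spare attention

$$s=\tfrac12\varepsilon\,[1.045\cdot5.95\,(1-\varepsilon)-2].$$

Show category-1 creators with $\theta\ge0.7$ to their whole category. Show those with $\theta\ge1-s$ to the top $y$ viewers of category 2 as well.

For small $\varepsilon$ this is feasible, since $S_2=L_2$ and $S_1\ge0.225>\varepsilon=L_1$. Its profit is

$$\tfrac94+5ys(1-s)-10\varepsilon.$$

As $\varepsilon\downarrow0$, the ratio $5ys/\varepsilon$ tends to $10.017\ldots>10$. Profit therefore exceeds $9/4$ for small $\varepsilon$, which proves (A).

**Part (B).** Let $F_1(\theta)=\theta^5$, $F_2(\theta)=\theta$, $\bar v=1.1$, $\beta_1=35$ and $c=0.63$. Put

$$p=\Pr(\Phi_1>0.09),\qquad \alpha_1=\frac{8.5527}{cp}.$$

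At $\theta^5=1/5$ we have $\Phi_1=\theta/5>0.14$. Hence $p>0.8$ and $8.5<c\alpha_1<10.7$.

Take $\lambda=5$ in (14). In an optimal algorithm, active creators have $q_2\ge c/1.1$ by Lemma 2, so $4.5q_2\ge4c$. Also $J_2(Y)\le1-0.9(1-Y)$. For active creators it follows that

$$5(J_2(Y_2)q_2-cY_2)-cR_2\le5q_2-cX_2-4c.$$

By (10), the last term of (14) is therefore at most

$$\mathbb E\big[(10\theta-5.63)X_2-2.52\cdot\mathbf 1\{X_2>0\}\big].$$

The unique pointwise maximizer is $X_2=36$ for $\theta>0.57$ and $X_2=0$ for $\theta<0.57$.

Consider this schedule together with $Y_1=35\cdot\mathbf 1\{\Phi_1>0.018\}$ and $R_1=\mathbf 1\{\Phi_1>0.09\}$. Every category-2 viewer has

$$cS_2=0.43\,(36\cdot0.57-0.63)=8.5527=c\alpha_1p=cL_2,$$

so $T_2=0$. In category 1, $\mathbb Eq_1\ge35\cdot0.14\cdot0.8$, so $cS_1\ge\alpha_1(\mathbb Eq_1-c)>c\ge cL_1$.

This algorithm is feasible and attains every bound above. Hence every optimal algorithm has $X_2=36\cdot\mathbf 1\{\theta>0.57\}$ almost everywhere.

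The benchmark is $X_i^C=36\cdot\mathbf 1\{1.05\,\beta_i\theta\ge c\}$, with cutoff $0.6$ in category 2. From own-category content, each category-2 viewer obtains at least

$$\int_{0.6}^1(36\theta-0.63)\,d\theta=11.268>c\alpha_1.$$

Excluded category-1 creators have $36\theta<c$. So each category-1 viewer obtains at least $\alpha_1\mathbb E[36\theta-c]=\alpha_1(30-c)>c\alpha_2$. In both categories this covers the cost of all outside content. The benchmark is feasible, which proves (B).

**Part (C).** Let $\bar v=1.9$, $\alpha_1=1/18$, $\beta_1=10^5$ and $c=0.9$. Define

$$\bar u(\xi)=\min\Big\{\frac{\xi}{0.8},\ 1+\frac{\xi-0.8}{1000}\Big\}.$$

In economy $n$, let $F_1=F_2=\theta^n$. Let $u_n\le\bar u$ be a smooth concave rounding of $\bar u$ that equals it outside $[0.7,0.9]$ and converges to it uniformly.

CLP's other hypotheses hold. Indeed, $u_n\tau_2=J_2/0.8$ on $(0,1/2]$. On $(0,\beta_1/2]$,

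$$(u_n\tau_1)'\ge1.45\cdot10^{-3}-0.9\cdot51\cdot10^{-5}>0.$$

Put $A=\beta_1\bar u(\beta)-c\beta$.

*Upper bound for threshold audiences.* Suppose that, in some optimal algorithm, almost all category-2 creators have upper-interval own-category audiences. Let $m=\tau_2(Y_2)q_2-c$, which is nonnegative for active creators by Proposition 2(ii). Put $\sigma=\mathbb E[m\,\mathbf 1\{Y_2\ge0.99\}]$.

If $Y_2\ge0.99$, then $q_2\le\bar u(1+R_2)$ gives $m\le0.11+0.002R_2$. Hence

$$\pi_2+m=(1+Y_2)m-0.9R_2\le0.22.$$

For the other creators, $\pi_2\le J_2(\min\{X_2,1\})\,\bar u(X_2)-0.9X_2$. The right side is at most $0.28X_2$ on $[0,0.8]$. Beyond $0.8$ it decreases, since its derivative is at most $0.46\cdot1.001+0.001-0.9$. It is therefore at most $0.224$. Combining the two cases,

$$\mathbb E\pi_2\le0.224-\sigma.$$

The lowest one percent of category-2 viewers have $L_2\le S_2\le\sigma/c$, and all category-2 viewers have $L_2\le\alpha_1$. Thus

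$$\alpha_1(1-\mathbb ER_1)=\int(\alpha_1-L_2)\,dG_2\ge0.01\,(\alpha_1-\sigma/c)^+.$$

Moreover, $\pi_1\le\beta_1\bar u(X_1)-cX_1\le A-99.1(1-R_1)$. Since $0.991>c$ and $c\alpha_1=0.05$,

$$\Pi\le\alpha_1A-0.991(\alpha_1-\sigma/c)^++0.224-\sigma\le\alpha_1A+0.174.$$

*A better algorithm.* Admit the creators with $\theta\ge1-n^{-1/2}$ in both categories. Their share tends to one.

Show each admitted category-2 creator to the top $0.6$ of his category with probability one, and to the rest of it with probability $1/2$. His exposure is $0.8$ and his quality tends to one. Hence $\min_vS_2(v)\to0.05/c=\alpha_1$.

Show each admitted category-1 creator to his whole category, and to each category-2 viewer with probability $\min\{1,\min_vS_2(v)/\alpha_1\}$. This probability tends to one. The algorithm is feasible for large $n$, and its profit tends to

$$\alpha_1A+\tfrac12(1-0.9)+\tfrac12\cdot0.6\,(1.36-0.9)=\alpha_1A+0.188.$$

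For large $n$ this contradicts the upper bound, which proves (C). ∎
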